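# Versal deformations of complexes by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Vélez-Marulanda proved that a bounded complex of finitely generated modules over a finite dimensional algebra has a versal deformation ring, which is universal when the complex has only scalar endomorphisms. We give a short proof of their theorem in full: over any field, for all complete Noetherian coefficient rings, with continuity, tangent spaces and the proflat variant. Deformations are conjugacy classes of differentials on one fixed resolution. A fixed point iteration conjugates every differential into a linear slice, and the versal ring is the ring of that slice. The proof uses neither Schlessinger's theorem nor obstruction theory.

## 1. The theorem

Let $k$ be a field and $\Lambda$ a finite dimensional $k$-algebra. Let $\hat{\mathcal C}$ be the category of complete local commutative Noetherian $k$-algebras with residue field $k$. Throughout, $A$ denotes an object of $\hat{\mathcal C}$ and $\mathfrak m$ its maximal ideal. Put $A\Lambda=A\otimes_k\Lambda$, and let $\mathcal D^-(A\Lambda)$ be the derived category of bounded above complexes of pseudocompact $A\Lambda$-modules.

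Fix $V\in\mathcal D^-(\Lambda)$ with $\sum_i\dim_k H^i(V)<\infty$. We recall the definitions of [BV].

A *quasi-lift* of $V$ over $A$ is a pair $(M,\phi)$, where $M\in\mathcal D^-(A\Lambda)$ and $\phi:k\hat\otimes^{\mathbf L}_AM\to V$ is an isomorphism. The complex $M$ must have *finite tor dimension*: there is an $n$ with $H^i(N\hat\otimes_A^{\mathbf L}M)=0$ for all $i<n$ and all pseudocompact $A$-modules $N$. An isomorphism of quasi-lifts is an isomorphism in $\mathcal D^-(A\Lambda)$ compatible with the maps $\phi$.

Let $F(A)=F_V(A)$ be the set of isomorphism classes of quasi-lifts. Derived base change makes $F$ a functor on $\hat{\mathcal C}$. Let $F^{\rm fl}(A)\subseteq F(A)$ consist of the *proflat* classes, those whose cohomology modules are topologically flat (equivalently, topologically free) over $A$.

A *hull* of a functor $\mathcal F$ is a ring $R\in\hat{\mathcal C}$ with a natural map $\operatorname{Hom}(R,-)\to\mathcal F$ that is bijective on the dual numbers $k[\varepsilon]$ and is *smooth* [Sch]. Smoothness means that
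$$\operatorname{Hom}(R,A)\longrightarrow \operatorname{Hom}(R,A')\times_{\mathcal F(A')}\mathcal F(A)$$
is onto for each surjection $A\to A'$ of Artinian rings in $\hat{\mathcal C}$. We will prove this for all surjections in $\hat{\mathcal C}$. The case $A'=k$ then says that every deformation is induced from $R$.

**Theorem 1** ([BV, Theorems 1.1 and 2.1.12]). *Let $\mathcal F$ be $F$ or $F^{\rm fl}$.*

1. *$\mathcal F$ has a hull, its versal deformation ring. Moreover, $\mathcal F$ is continuous: $\mathcal F(A)=\varprojlim_j\mathcal F(A/\mathfrak m^j)$.*
2. *There is a $k$-linear isomorphism $F(k[\varepsilon])\cong\operatorname{Ext}^1_{\mathcal D^-(\Lambda)}(V,V)$. It identifies $F^{\rm fl}(k[\varepsilon])$ with the kernel of the forgetful map to $\operatorname{Ext}^1_{\mathcal D^-(k)}(V,V)$.*
3. *If $\operatorname{End}_{\mathcal D^-(\Lambda)}(V)=k$, then the hull represents $\mathcal F$ on $\hat{\mathcal C}$.*

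### Previous work

The only proof of all of Theorem 1 that I know is in [BV, §§2.2–2.4]. It adapts Bleher and Chinburg's proof for profinite groups [BC], and refers to that paper for many steps. It replaces complexes by finite ones over Artinian rings, verifies Schlessinger's conditions by gluing, and computes the tangent space with mapping cones. It proves continuity by a Mittag-Leffler argument followed by a lifting of homotopies.

For the existence of a hull on Artinian rings, the simplest treatment of complexes that I know is Lowen's [Lo], in a more general categorical setting. She reduces to deformations of a differential by means of obstruction theory and a lifting lemma for homotopy equivalences. Her appendix then applies Schlessinger's theorem. Yoshino [Yo] constructs universal lifts of projective complexes over noncommutative parameter algebras. Related representability results and presentations are obtained from $A_\infty$-algebras in [ELO] and [WE].

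The use of a slice, and the equation (5) below, are due to Kuranishi [Ku]. Their formal version for differential graded Lie algebras in characteristic zero is in Goldman–Millson [GM] and Manetti [Man, §4]. Manetti also notes that the gauge action makes sense in every characteristic for associative algebras.

### What is new

The contribution is the proof. It works directly over complete rings, so there is no Artinian theory to develop first and then pass to the limit. It also removes the two main ingredients of Lowen's route, the lifting theory and Schlessinger's theorem.

| Step | Earlier method | Here |
|---|---|---|
| Reduction to finite projective terms | replacement lemmas [BV], or obstruction theory [Lo] | one conjugation, (1) |
| Hull | Schlessinger's theorem [BV, Lo] | two fixed point iterations |
| Continuity | Mittag-Leffler and lifting of homotopies [BV] | one linear equation, (7) |
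| Proflat functor | carried through each step [BV] | one ideal, (8) |

Sections 2–6 contain the whole proof. Section 7 adds the derived invariance theorem of [BV].

### Background

We use only the following foundational facts ([Ga, Ch. IV], [Br, §§1–2], [Wei, §§10.4–10.5]).

* Pseudocompact $A\Lambda$-modules form an abelian category, with exactness tested on underlying modules. Products of copies of $A\Lambda$ are projective, and every object is a quotient of one. Finitely generated modules are pseudocompact, linear maps from them to pseudocompact modules are continuous, and on them $\hat\otimes$ is $\otimes$.
* Consequently, each object of $\mathcal D^-(A\Lambda)$ is isomorphic to a bounded above complex of such products. On bounded above complexes of projectives, derived morphisms are homotopy classes of chain maps, and $\hat\otimes^{\mathbf L}$ is computed termwise. Such a complex is contractible if it is acyclic.

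For a vector space or a pseudocompact $\Lambda$-module $W$, put
$$W_A=\varprojlim_j\,(A/\mathfrak m^j)\otimes_kW.$$
Thus $(\Lambda^I)_A=(A\Lambda)^I$. Maps extend $A$-linearly, and we keep their names. A continuous endomorphism of $W_A$ that is the identity modulo $\mathfrak m$ is an automorphism, because it is unipotent modulo each $\mathfrak m^j$.

## 2. Deformations are conjugacy classes of differentials

Replace $V$ by an isomorphic bounded above complex $(P,d)$ of finitely generated projective $\Lambda$-modules. Any choice will do. To obtain one, build $P\to V$ downwards from the top degree, at each step adding finitely many free generators to kill the highest cohomology group of the cone.

Let $E$ be the graded algebra with
$$E^n=\prod_i\operatorname{Hom}_\Lambda(P^i,P^{i+n}),\qquad \partial a=da-(-1)^nad\quad(a\in E^n).$$
Then $H^n(E)=\operatorname{Ext}^n_{\mathcal D^-(\Lambda)}(V,V)$. This space is finite dimensional, since it is also $H^n\operatorname{Hom}_\Lambda(P,P')$ for a bounded truncation $P'$ quasi-isomorphic to $P$.

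As $A/\mathfrak m^j$ and $P^i$ are finite dimensional,
$$E^n_A=\prod_i\operatorname{Hom}_{A\Lambda}(P_A^i,P_A^{i+n}).$$
Choose bases of the spaces $\operatorname{Hom}_\Lambda(P^i,P^{i+n})$. They identify $E_A^n$ with a product of copies of $A$, and we call the coordinates *entries*. Base change acts entrywise, and $\mathfrak m^jE^n_A$ consists of the elements with all entries in $\mathfrak m^j$. Put
$$X(A)=\{D\in d+\mathfrak mE^1_A: D^2=0\},\qquad G(A)=1+\mathfrak mE^0_A.$$
The group $G(A)$ acts on $X(A)$ by conjugation. For $D\in X(A)$, let $P_D$ be the complex $(P_A,D)$, with its evident reduction to $P$.

**Proposition 2.** *The assignment $D\mapsto P_D$ induces a natural bijection $X(A)/G(A)\to F(A)$.*

*Proof.* **$P_D$ is a quasi-lift.** Suppose $H^i(P)=0$ for $i<n$. Choose a $k$-linear map $s$ of degree $-1$ with $ds+sd=1$ in degrees $<n$. The $A$-linear chain map $Ds+sD$ is null-homotopic. It is invertible in degrees $<n$, being the identity there modulo $\mathfrak m$. So for $i<n-1$ and any $N$, it induces a map on $H^i(N\hat\otimes_AP_D)$ that is both zero and bijective. Hence $P_D$ has finite tor dimension. Its terms are projective, so $D\mapsto P_D$ commutes with derived base change.

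**Injectivity.** Conjugate differentials give isomorphic quasi-lifts. Conversely, represent an isomorphism of quasi-lifts by a chain map $f:P_D\to P_{D'}$. Its reduction is $1+ds+sd$ for some $s\in E^{-1}$. Then $g=f-D's-sD$ lies in $G(A)$ and satisfies $gD=D'g$.

**Surjectivity.** Let $(M,\phi)$ be given. We may take the terms of $M$ to be products of copies of $A\Lambda$. Then $M=(W_A,\Delta)$, where $(W,\delta)$ is a bounded above complex of projective pseudocompact $\Lambda$-modules and $\Delta\equiv\delta\pmod{\mathfrak m}$. Represent $\phi$ by a quasi-isomorphism $W\to P$. The contractible complex $C=\operatorname{cone}(1_P)[-1]$ maps onto $P$. Adding $C_A$ to $M$, we may therefore assume that $\phi$ is surjective.

Now $W=K\oplus P$ as a graded module, where $\phi$ is the projection and $K=\ker\phi$ is a subcomplex. Since $K$ is an acyclic bounded above complex of projectives, it has a contraction $s$, so that $\delta s+s\delta=1$ on $K$. Extend $s$ by zero on $P$, and consider the automorphism
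$$\theta=1+(\Delta-\delta)s \tag{1}$$
of $W_A$. On $K_A$ we have $\theta=\Delta s+s\delta$, and hence
$$\Delta\theta=\Delta s\delta=\theta\delta\qquad\text{on }K_A.$$
Replace $\Delta$ by $\theta^{-1}\Delta\theta$. This does not change the class of the quasi-lift, because $\theta\equiv1\pmod{\mathfrak m}$. Now $\Delta=\delta$ on $K_A$, so $K_A$ is a contractible subcomplex of $M$. The quotient $M/K_A$ is $P_D$ for some $D\in X(A)$, and $M\to P_D$ is a quasi-isomorphism reducing to $\phi$. ∎

The last step did not use the finite tor dimension of $M$. That condition is therefore automatic.

Write $[D]$ for the class of $P_D$. If $A\to A'$ is onto, then so is $G(A)\to G(A')$, by lifting entries. Conjugating by a lift gives the following.

> **(L)** If $A\to A'$ is onto and $\xi\in F(A)$ maps to $[D']$, then $\xi$ has a representative $D\in X(A)$ that maps to $D'$.

**The tangent space.** Suppose $\mathfrak m^2=0$. For $x\in\mathfrak m\otimes E^1$ and $u\in\mathfrak m\otimes E^0$,
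$$(d+x)^2=\partial x,\qquad (1+u)^{-1}(d+x)(1+u)=d+x+\partial u.$$
Hence
$$F(A)=\mathfrak m\otimes_kH^1(E), \tag{2}$$
naturally in such $A$. The vector space operations on $F(k[\varepsilon])$ are by definition induced by maps between such rings. So (2) gives the linear isomorphism in Theorem 1(2).

## 3. The hull

Choose a graded decomposition $E=\partial E\oplus\mathcal H\oplus L$ with $\partial E\oplus\mathcal H=\ker\partial$. If $\operatorname{End}_{\mathcal D^-(\Lambda)}(V)=k$, take $\mathcal H^0=k\cdot1_P$. Let $p$ be the projection onto $\mathcal H$. Let $h$ be zero on $\mathcal H\oplus L$, and on $\partial E$ let it be the inverse of $\partial:L\to\partial E$. Then
$$1=p+\partial h+h\partial,\qquad h^2=hp=ph=0,\qquad h\partial h=h. \tag{3}$$
Define the *slice*
$$S(A)=\{d+y\in X(A): hy=0\}.$$

We use the contraction principle in the following form. Suppose a self-map $\Phi$ of $\mathfrak mE_A^n$ turns congruences modulo $\mathfrak m^j$ into congruences modulo $\mathfrak m^{j+1}$, for all $j\geq1$. Then it has a unique fixed point, namely $\lim_j\Phi^j(0)$. If $\Phi$ commutes with base change, so does its fixed point.

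**Lemma 3.** *There is a natural map $\rho:X\to S$ that is the identity on $S$ and satisfies $[\rho(D)]=[D]$.*

*Proof.* Let $D=d+x$. For $u\in\mathfrak mE^0_A$, define $y(u)\in\mathfrak mE_A^1$ by
$$d+y(u)=(1+u)^{-1}D(1+u).$$
Multiplying on the left by $1+u$ gives
$$y(u)=\partial u+x+xu-u\,y(u). \tag{4}$$
The map $u\mapsto-h\bigl(x+xu-u\,y(u)\bigr)$ is a contraction, since $y(\cdot)$ preserves congruences and $x$, $u$, $y(u)$ all vanish modulo $\mathfrak m$. Let $u$ be its fixed point. It lies in the image of $h$, so $h\partial u=u$. Applying $h$ to (4) gives $hy(u)=u-u=0$. Put $\rho(D)=d+y(u)$. If $hx=0$, then the fixed point is $u=0$, and $\rho(D)=D$. ∎

**Lemma 4.** *The functor $S$ is represented by a quotient $R$ of $k[[t_1,\dots,t_r]]$, where $r=\dim_kH^1(E)$.*

*Proof.* Let $e_1,\dots,e_r$ be a basis of $\mathcal H^1$. For a tuple $a=(a_1,\dots,a_r)$ in $\mathfrak m$, the contraction principle gives a unique solution $y_a\in\mathfrak mE^1_A$ of
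$$y=\sum_i a_ie_i-h(y^2). \tag{5}$$
By (3), $hy_a=0$ and $py_a=\sum a_ie_i$.

If $d+y\in S(A)$, then $hy=0$ and $\partial y=-y^2$. So (3) gives $y=py-h(y^2)$, and $y=y_a$ for a unique $a$. Thus $S(A)$ is in bijection with the tuples $a$ satisfying $(d+y_a)^2=0$.

Form $y_t$ over $k[[t_1,\dots,t_r]]$, and put
$$R=k[[t_1,\dots,t_r]]\big/\bigl(\text{entries of }(d+y_t)^2\bigr). \tag{6}$$
These entries have no constant term, so $R\in\hat{\mathcal C}$. The homomorphism $t_i\mapsto a_i$ sends $y_t$ to $y_a$. It therefore factors through $R$ exactly when $(d+y_a)^2=0$. ∎

**The map $\operatorname{Hom}(R,-)=S\to F$ is a hull.** We have $S(k[\varepsilon])=d+\varepsilon\mathcal H^1$, which maps bijectively to $F(k[\varepsilon])$ by (2).

For smoothness, let $A\to A'$ be any surjection in $\hat{\mathcal C}$. Suppose $\xi\in F(A)$ and $D'\in S(A')$ have the same image in $F(A')$. By (L), choose a representative $D$ of $\xi$ that maps to $D'$. Then $\rho(D)\in S(A)$ represents $\xi$ and maps to $\rho(D')=D'$. ∎

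## 4. Universality

For $D,D'\in X(A)$ and $g=1+u\in G(A)$, the equation $Dg=gD'$ reads
$$D'-D=Du-uD'. \tag{7}$$

Assume $\operatorname{End}_{\mathcal D^-(\Lambda)}(V)=k$. By Lemma 3, $S(A)\to F(A)$ is onto. To prove that it is injective we use the familiar fact that scalar automorphisms lift, as in [Maz].

Let $D,D'\in S(A)$ satisfy $Dg=gD'$, where $g=1+u$ with $u\in\mathfrak m^jE_A^0$ and $j\ge1$. By (7),
$$D'-D\equiv\partial u\pmod{\mathfrak m^{j+1}}.$$
Since $h(D'-D)=0$, we get $h\partial u\equiv0$. Then (3) gives
$$u\equiv pu+\partial hu\pmod{\mathfrak m^{j+1}}.$$
Here $c=pu$ is a scalar in $\mathfrak m^j$, because $\mathcal H^0=k\cdot1_P$, and $s=hu$ lies in $\mathfrak m^jE_A^{-1}$. The element
$$z=1+c+D's+sD'\in G(A)$$
commutes with $D'$ and is congruent to $g$ modulo $\mathfrak m^{j+1}$. So $g$ can be replaced by $gz^{-1}$, which is $1$ modulo $\mathfrak m^{j+1}$.

By induction, conjugate elements of $S(A)$ agree modulo every power of $\mathfrak m$, and hence are equal. Thus $R$ represents $F$. ∎

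## 5. Continuity

We return to arbitrary $V$. Given compatible classes $\xi_j\in F(A/\mathfrak m^j)$, use (L) to choose representatives $D_j$ successively so that $D_{j+1}$ reduces to $D_j$. Their limit lies in $X(A)$. So $F(A)\to\varprojlim F(A/\mathfrak m^j)$ is onto.

For injectivity, suppose $D,D'\in X(A)$ are conjugate modulo every $\mathfrak m^j$. We must solve (7), which is a *linear* equation for $u\in\mathfrak mE_A^0$.

Let $b_1,b_2,\dots$ list lifts of bases of $\mathfrak m/\mathfrak m^2,\ \mathfrak m^2/\mathfrak m^3,\dots$. The elements of $\mathfrak m$ are exactly the series $\sum c_lb_l$ with $c_l\in k$, and the coefficients are unique. Expand every entry of $u$ in this way, and compare coefficients in every entry of (7). The result is a system of linear equations
$$\ell_\nu=\gamma_\nu\qquad(\gamma_\nu\in k)$$
in the unknown coefficients of $u$.

Each linear form $\ell_\nu$ involves finitely many unknowns. Indeed, an entry of $Du-uD'$ involves finitely many entries of $u$, and each of its coefficients depends on those entries only modulo some power of $\mathfrak m$. Every finite subsystem is solvable, because (7) is solvable modulo every $\mathfrak m^j$.

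It follows that each linear relation among the $\ell_\nu$ also holds among the $\gamma_\nu$. So $\ell_\nu\mapsto\gamma_\nu$ defines a linear functional on the span of the $\ell_\nu$. Extend it to the vector space that has the unknowns as a basis. Its values on the unknowns solve the whole system, and so $[D]=[D']$. ∎

## 6. Proflat deformations

Let $D\in X(A)$, and forget the action of $\Lambda$. As a complex of vector spaces, $V$ is isomorphic in $\mathcal D^-(k)$ to the bounded complex $Y=H^*(V)$ with zero differential. Apply Proposition 2 to the algebra $k$ and the resolution $Y$. It gives an isomorphism of quasi-lifts
$$P_D\cong(Y_A,\beta),\qquad \beta\equiv0\pmod{\mathfrak m}.$$
This is a homotopy equivalence of complexes of $A$-modules, so it survives every base change.

*The class $[D]$ is proflat if and only if $\beta=0$.* The cohomology is finitely generated, so proflat means that it is free. This is clear if $\beta=0$. Otherwise, take the largest $i$ with $\beta^i\ne0$, so that $H^{i+1}=\operatorname{coker}\beta^i$. If this module were free, then $\operatorname{im}\beta^i$ would be a direct summand of $Y_A^{i+1}$ contained in $\mathfrak mY_A^{i+1}$. It would vanish by Nakayama's lemma, a contradiction.

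Let $J_D\subseteq\mathfrak m$ be the ideal generated by the entries of $\beta$. Applying the same criterion after a base change $\alpha:A\to A'$ gives
$$\alpha_*[D]\text{ is proflat}\iff\alpha(J_D)=0. \tag{8}$$
In particular, $F^{\rm fl}$ is a subfunctor of $F$. The remaining assertions follow.

* **Hull and universality.** Let $U\in S(R)$ be the universal element. By (8), the preimage of $F^{\rm fl}$ in $S$ is represented by $R/J_U$. Smoothness, bijectivity on $k[\varepsilon]$, and bijectivity on all rings are each preserved on restricting $S\to F$ to the preimage of a subfunctor. So $R/J_U$ is a hull of $F^{\rm fl}$, and it represents $F^{\rm fl}$ when $\operatorname{End}_{\mathcal D^-(\Lambda)}(V)=k$.
* **Continuity.** If all reductions of $[D]$ are proflat, then $J_D\subseteq\bigcap_j\mathfrak m^j=0$, so $[D]$ is proflat. Now apply Section 5.
* **Tangent space.** The only conjugate of the zero differential on $Y_A$ is zero. So $[D]$ is proflat exactly when it becomes the trivial deformation on forgetting $\Lambda$. Apply (2) to the algebra $k$ and the resolution $P$. It shows that $[d+\varepsilon x]$ is proflat exactly when the class of $x$ vanishes in $\operatorname{Ext}^1_{\mathcal D^-(k)}(V,V)$.

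This completes the proof of Theorem 1. ∎

## 7. Derived invariance

For completeness we include the second result stated in the introduction of [BV]. The argument is essentially theirs, shortened by the fact that finite tor dimension is automatic.

Let $\Gamma$ be another finite dimensional $k$-algebra. Let $T$ be a bounded complex of finite dimensional $\Gamma$-$\Lambda$-bimodules whose terms are projective on each side, and put $T^*=\operatorname{Hom}_\Gamma(T,\Gamma)$. Then $T$ is a *nice two-sided tilting complex* if
$$T^*\otimes_\Gamma T\cong\Lambda,\qquad T\otimes_\Lambda T^*\cong\Gamma \tag{9}$$
in the derived categories of bimodules.

**Theorem 5** ([BV, Theorems 1.2 and 3.1.5]). *If $\Lambda$ and $\Gamma$ are derived equivalent over $k$, then a nice two-sided tilting complex exists. For any such complex $T$, the functors $F_V$ and $F_{T\otimes_\Lambda V}$ are isomorphic. Hence so are their versal deformation rings, and one is universal exactly when the other is.*

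*Proof.* Rickard's theorem [Ri, §§3–4] provides a bounded complex $T_0$ of finite dimensional bimodules that is perfect on each side and has $\mathbf R\!\operatorname{Hom}_\Gamma(T_0,\Gamma)$ as a two-sided inverse for $\otimes^{\mathbf L}$. Resolve $T_0$ by finitely generated projective bimodules, and truncate far to the left by taking a cokernel. Since $T_0$ is perfect on each side, this cokernel is projective on each side. The resulting complex is nice.

Now let $T$ be nice. The complexes $T$ and $T^*$, and their two tensor products, have terms that are finitely generated projective right modules. So tensoring with them preserves pseudocompactness and quasi-isomorphisms.

Each isomorphism in (9) is represented by two quasi-isomorphisms out of a bounded above complex of finitely generated projective bimodules. These are homotopy equivalences of complexes of right modules, so they remain quasi-isomorphisms after tensoring with any bounded above complex. Hence
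$$T\otimes_\Lambda-:\mathcal D^-(A\Lambda)\to\mathcal D^-(A\Gamma)$$
is an equivalence for every $A$, including $A=k$.

The terms of $T$ are left projective, so this functor preserves bounded above complexes of projectives. It therefore commutes with derived base change. Thus it matches the isomorphism classes of pairs $(M,\phi)$ for $V$ with those for $T\otimes_\Lambda V$, naturally in $A$. By the remark after Proposition 2, all such pairs are quasi-lifts. Finally, hulls are unique up to isomorphism [Sch, Proposition 2.9]. ∎
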